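\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\epsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\title[Potential automorphy from the Fermat fibre]
{On deducing odd-dimensional potential automorphy from the Fermat fibre}
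\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{11R39 (primary), 11F80 (secondary)}
\keywords{Potential automorphy, Dwork family, Fermat hypersurface, Jacobi sum}

\begin{abstract}
We give a short proof of Barnet-Lamb's potential automorphy theorems for
conjugate self-dual Galois representations of odd dimension $n$. We choose a
rank $n$ piece of the cohomology of the Dwork family whose Fermat fibre is
already cuspidal automorphic. No automorphic representation then has to be
supplied from outside the family, the dimension never changes, and the
monodromy group is needed at only one prime. The proof works for every
prime $l>n$, and gives an extension in which any chosen finite set of primes
splits completely.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BL10}, Barnet-Lamb shows that certain Galois representations of odd
dimension $n$ are automorphic over a suitable CM extension. His result is
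unconditional for $n=3,5$, and for larger $n$ it rests on statements which were
then conjectural. The aim of this paper is to give a simpler proof, of the
following stronger statement.

\begin{theorem}\label{main}
Let $F/F_0$ be a Galois extension of CM fields, $n\geq3$ an odd integer, and
$l>n$ a prime unramified in $F$. Let $\cL$ be any finite set of primes of $F$.
Let
$$r:G_F\to\GL_n(\Z_l)$$
be a continuous representation such that:
\begin{enumerate}
\item $r$ is unramified almost everywhere;
\item $r^c\cong r^\vee\eps^{1-n}$;
\item at each $w|l$, $r$ is crystalline with Hodge--Tate numbers
$\{0,\dots,n-1\}$, and
$$\bar r|_{I_w}\cong1\oplus\bar\eps^{-1}\oplus\dots\oplus\bar\eps^{1-n};$$
\item $(\det\bar r)^2=\bar\eps^{\,n(1-n)}$;
\item $\bar r(G_{F(\zeta_l)})$ is big, or merely adequate;\footnote{For these
terms see \cite[\S2]{Tho12}. In \cite{BL10} the condition is written using the
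extension of $\bar r$ to the group $\mathcal G_n$ of \cite{CHT}, which on
$G_{F(\zeta_l)}$ is just $\bar r$. If one asks instead that the image of
$G_{F^+(\zeta_l)}$ in $\mathcal G_n$ be big, the last clause in the definition
of bigness forces $\bar r(G_{F(\zeta_l)})$ to span the matrix algebra, so
that (5) holds once $l\geq2n+2$.}
\item $\overline F^{\ker\ad\bar r}$ does not contain $\zeta_l$.
\end{enumerate}
Then $r|_{G_{F'}}$ is automorphic of weight $0$ for some CM extension $F'/F$
which is Galois over $F_0$, is linearly disjoint from
$\overline F^{\ker\bar r}$ over $F$, and splits completely at $\cL$ and at the
primes above $l$.

Suppose in addition that $\fq\nmid l$ is a prime of $F$ at which
$(r|_{G_{F_\fq}})^{\mathrm{ss}}$ is unramified, with Frobenius eigenvalues
$1,\#k(\fq),\dots,\#k(\fq)^{n-1}$. Then $r|_{G_{F'}}$ is automorphic of type
$\{\Sp_n(1)\}_{\{w|\fq\}}$. That is, the automorphic representation is an
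unramified twist of Steinberg at every $w|\fq$.
\end{theorem}

\begin{corollary}
Theorems 1 and 2 of \cite{BL10} hold unconditionally.
\end{corollary}

Indeed, their hypotheses include ours, since the constant $C(n,N)$ there exceeds
$n$. (The case $n=1$ is class field theory.) The integer $N$ and the congruence
$l\equiv1\bmod N$ play no part here.

\medskip
Let us compare the proof with earlier ones. The common plan is that of Taylor
\cite{Tay02} and Harris, Shepherd-Barron and Taylor \cite{HSBT}. One finds a
member of a family of motives which is congruent to $r$ modulo $l$, and to a
known automorphic representation modulo a second prime $l'$. One then applies a
lifting theorem twice.

In \cite{BL10} the known representation is a symmetric power of an elliptic
curve. This requires an earlier potential automorphy theorem, together with the
functoriality theorems of Gelbart--Jacquet, Kim and Kim--Shahidi or the work of
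Harris \cite{Har09}. Qian \cite{Qia23}, who does not assume self-duality, also
starts from symmetric powers. The shortest route known to me uses \cite{BLGHT}
and \cite[\S3]{BLGGT}, which prove much more general results. On that route one
constructs a character by which to twist $r$, and induces to a symplectic
representation of dimension $2n$. One constructs a cyclic CM field and a second
character, with prescribed local behaviour, whose induction is the known
representation. One determines the monodromy of a symplectic family at both $l$
and $l'$. After the two lifting steps, one undoes the first induction on the
automorphic side.

Two observations shorten this.
\begin{itemize}
\item \emph{The family can supply its own starting point.} Take the Dwork family
of prime degree $p\equiv1\bmod n$, and the piece of its cohomology whose
exponents at $t=0$ form the \emph{subgroup} $H\subset\F_p^\times$ of order $n$.
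This piece descends to $K=\Q(\mu_p)^H$, and over $K$ its Fermat fibre is
irreducibly induced from a Hecke character. At $l'$ we need only ask that the
fibre at $t$ be congruent to the fibre at $0$. That condition has the rational
solution $t=0$, so we need not know the monodromy group at $l'$, nor match
determinants, pairings or local data there.
\item \emph{At $l$ it is enough to match projective representations.} As $n$ is
odd, both $\bar r$ and the family take values in a group $\PSL_n(k)$, and there
is only one possible class for complex conjugation. So we can stay in
dimension $n$ without computing the determinant of the family.
\end{itemize}
We quote no potential automorphy theorem and no result of \cite{BL08,BL10}. The
one lifting theorem we use is the ordinary theorem of Geraghty and Thorne. It is
later than \cite{BL10}, but it is also an input to \cite[\S3]{BLGGT}, and its
proof does not involve potential automorphy.

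The remaining devices are borrowed. Pieces of the Dwork family which are not
self-dual were studied by Katz \cite{Kat09} and applied in
\cite{BL08,BL10,Qia23,ACa24}. Our monodromy argument follows
\cite{BH89,GHK,BLGHT,Qia23}. Taking $t$ near $0$ at $l'$ and near $\infty$ at
$l$, to obtain ordinarity, is as in the proof of \cite[Theorem 3.1.2]{BLGGT}.
The use of Weil restriction and soluble descent to split primes is taken from
Snowden \cite{Sno09}, and the rescaling of a pairing of odd rank from
\cite{BL10}. That Fermat hypersurfaces give Hecke characters is due to Weil
\cite{Wei52}; for the quintic, the resulting automorphic induction is noted in
\cite[\S6]{Yam25}. I do not know of an earlier potential automorphy proof which
starts from the Fermat fibre.

\medskip
Section \ref{dwork} constructs the family and finds the required fibre. Section
\ref{review} recalls the automorphic results we use, and applies them near the
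Fermat fibre. Section \ref{argument} proves Theorem \ref{main}. Two algebraic
lemmas are left to the appendix.

\medskip
\noindent\textbf{Conventions.} CM fields are imaginary, and $M^+$ is the maximal
totally real subfield of $M$. We take $\Qbar\subset\C$, with complex conjugation
$c$, and fix $\iota:\Qbar_\ell\cong\C$ for each prime $\ell$. The cyclotomic
character $\eps$ has Hodge--Tate number $-1$. A bar denotes semisimplified
reduction. An $n$-dimensional $\rho$ is \emph{conjugate self-dual} if
$\rho^c\cong\rho^\vee\eps^{1-n}$. It is \emph{ordinary} if at each $w|\ell$ it
is upper triangular, with diagonal characters equal to
$1,\eps^{-1},\dots,\eps^{1-n}$, in that order, on inertia.

\section{Choosing a piece of the Dwork family}\label{dwork}

Fix an odd $n\geq3$ and a prime $p\equiv1\bmod n$. Let $H\subset\F_p^\times$ be
the subgroup of order $n$, and put $L=\Q(\mu_p)$ and $K=L^H$. The elements of
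$H$ sum to zero. Since $-1\notin H$, the field $K$ is CM. Consider
$$Y_t:\quad\sum_{i\in\F_p}X_i^p=pt\prod_{i\in\F_p}X_i,$$
a smooth projective family over $U=\A^1-\mu_p$ over $\Z[1/p]$. Let $\cF_\ell$ be
its cohomology in the odd degree $p-2$, with coefficients in $\Qbar_\ell$. We
base fundamental groups at $t=0$. This point gives a section $s_0$ of
$\pi_1(U_\Q)\to G_\Q$, and we write $c$ also for $s_0(c)$.

The group $D=\{\xi\in\mu_p^{\F_p}:\prod\xi_i=1\}/\mu_p$ acts on each fibre. Its
characters are the vectors $a=(a_i)_{i\in\F_p}$ over $\F_p$ of sum zero, taken
modulo $\mathbf 1=(1,\dots,1)$. Write $\cF_{\ell,[a]}$ for the eigenspaces. We
use three standard facts.
\begin{itemize}
\item[(G0)] \cite[\S7]{Del82} The cohomology $\cF_{\ell,0}$ of the Fermat fibre
is a sum of lines, one for each character $a$ of the larger group
$\mu_p^{\F_p}/\mu_p$ with all $a_i\neq0$. At an embedding $\tau$ of $L$, this
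line has Hodge--Tate number $\sum_i\{ba_i/p\}-1$. Here $\{\cdot\}$ is the
fractional part and $b\in\F_p^\times$ records the effect of $\tau$ on $\mu_p$;
the coset $bH$ depends only on $\tau|_K$, and $\tau c$ gives $-b$.
\item[(G1)] For $t\in\mu_p$ the singularities of $Y_t$ are ordinary double
points, permuted transitively by $D$. By the Picard--Lefschetz formula in odd
dimension, the local monodromy $g$ satisfies $(g-1)^2=0$ on integral
cohomology. The image of $g-1$ lies in the span of the vanishing cycles, a
cyclic $D$-module, so $g-1$ has rank at most one on each eigenspace.
\item[(G$\infty$)] \cite[Lemma 10.1]{Kat09} If exactly one value is repeated
among the $a_i$, the local monodromy of $\cF_{\ell,[a]}$ at $\infty$ is a single
unipotent Jordan block.
\end{itemize}

Define a vector $v$ of sum zero by
$$v_i=0\quad(i\in H),\qquad v_i=i\quad(i\notin H).$$
For $n=3$ and $p=7$, this gives $v=(0,0,0,3,0,5,6)$ and $K=\Q(\sqrt{-7})$. The
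only repeated value in $v$ is $0$, and the omitted values are the elements of
$H$.

The group $H$ acts on the family over $\Q$, by multiplying the indices of the
coordinates. Since $v_{hi}=hv_i$, it permutes the $n$ distinct eigenspaces
$\cF_{\ell,[hv]}$, $h\in H$, simply transitively. An element of $\pi_1(U_\Q)$
acting on $\mu_p$ by $b$ carries $\cF_{\ell,[a]}$ to $\cF_{\ell,[b^{-1}a]}$.
Hence
$$W_\ell=\Big(\bigoplus_{h\in H}\cF_{\ell,[hv]}\Big)^H$$
is a lisse sheaf on $U_K$. Over $L$, projection identifies it with
$\cF_{\ell,[v]}$.

\begin{proposition}\label{family}
There is an algebraic Hecke character $\phi$ of $K$ such that the sheaves
$V_\ell=W_\ell\otimes\phi_\ell$ have the following properties. Here $M\supset K$
is a CM field, $t\in U(M^+)$, and $w$ is a prime of $M$.
\begin{enumerate}
\item $V_{\ell,0}\cong\Ind_{G_L}^{G_K}\psi$ for a character $\psi$. The
Hodge--Tate numbers of $\psi$ at $\tau$ and $\tau c$ add up to $n-1$.
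\item $V_{\ell,t}$ has Hodge--Tate numbers $\{0,\dots,n-1\}$ at every embedding.
It is crystalline at $w|\ell$ if $\ell\neq p$, $|t|_w<1$, and $\phi$ is
unramified above $\ell$.
\item The representation $V_\ell$ of $\pi_1(U_K)$ is conjugate self-dual, and
hence so is the representation $V_{\ell,t}$ of $G_M$.
\item For $w\nmid\ell$ outside a fixed finite set, $V_{\ell,t}$ is unramified at
$w$, with Frobenius polynomial in $\C[X]$ independent of $\ell$.
\item If $w\nmid p\ell$ and $|t|_w>1$, the monodromy operator of $V_{\ell,t}$ at
$w$ has rank $n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (G0), the fibre of $\cF_{\ell,[hv]}$ at $0$ is the sum of the lines with
characters $hv-j\mathbf 1$, for $j\in H$. The coordinate of index $0$ in this
character is $-j$. So the permutation action of $H$ preserves $j$, whereas
$\Gal(L/K)$ permutes the values of $j$ simply transitively. Thus $W_{\ell,0}$ is
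a sum of lines indexed by $j\in H$, and is induced from any one of them.

Fix $\tau$, and put $y_h=\{bh/p\}$. The $j$th line has Hodge--Tate number
\begin{align*}
\sum_i\Big\{\frac{b(v_i-j)}p\Big\}-1
&=\frac{p-3}2+\sum_{h\in H}\big(1-y_j-\{y_h-y_j\}\big)\\
&=m_\tau+\#\{h\in H:y_h>y_j\},
\end{align*}
where $m_\tau=\frac{p-1}2-\sum_hy_h$. As $j$ varies, the last count takes each
of the values $0,\dots,n-1$. Replacing $\tau$ by $\tau c$ reverses the order of
the $y_h$. The integer $m_\tau$ depends only on $\tau|_K$, and
$m_\tau+m_{\tau c}=d$, where $d=p-1-n$.

Let $\delta$ be the quadratic character of $K/K^+$. The characters
$(\delta\|\cdot\|)^d$ of $\A_{K^+}^\times$ and $\prod_\tau\tau(z)^{m_\tau}$ of
$K_\infty^\times$ agree on $(K^+_\infty)^\times$. They define a character of a
closed subgroup of $\A_K^\times/K^\times$; let $\phi$ be any extension to the
whole group. Then $\phi_\ell$ has Hodge--Tate numbers $-m_\tau$, and
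$\phi_\ell\phi_\ell^c=\eps^d$. This gives (1). The Hodge numbers of an
eigenspace do not vary with $t$, and $Y_t$ has good reduction when $w\nmid p$
and $|t|_w<1$. So the comparison theorems give (2).

Cup product is invariant under $D\rtimes H$. It therefore pairs $W_\ell$
perfectly with $cW_\ell=(\bigoplus_h\cF_{\ell,[-hv]})^H$, with multiplier
$\eps^{2-p}$. As $2-p+d=1-n$, we get (3). The sheaf $W_\ell$ is cut out by an
idempotent of $\C[D\rtimes H]$ independent of $\ell$, and outside the middle
degree the cohomology of $Y_t$ is spanned by powers of the hyperplane class.
So (4) follows from the Lefschetz trace formula.

For (5), put $z=1/t$ and restrict $W_\ell$ to $\mathcal O[[z]][1/z]$, where
$\mathcal O$ is the completed ring of integers of $M_w^{\mathrm{nr}}$. By
Abhyankar's lemma, the connected finite \'etale covers of this ring are given by
$z^{1/m}$ with $m$ prime to $w$. Its fundamental group is thus generated by the
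local monodromy at $\infty$, and specializing $z$ to a nonzero element of the
maximal ideal maps $I_w$ onto an open subgroup. Now apply (G$\infty$). Twisting
by $\phi_\ell$ does not change the monodromy operator.
\end{proof}

Write $\Pi^g=\pi_1(U_{\Qbar})$. It is topologically generated by loops around
the points of $\mu_p$. We shall need the following case of a theorem of Wagner
\cite{Wag74} and Zalesskii--Serezhkin \cite{ZS76}: \emph{if $l$ and $n\geq3$ are
odd, a finite irreducible subgroup of $\SL_n(\overline\F_l)$ generated by
transvections is conjugate to $\SL_n(k)$ or $\SU_n(k)$, for some finite field
$k$.} Here $\SU_n(k)$ is defined using the quadratic extension of $k$.

\begin{proposition}\label{monodromy}
Let $l>n$ be prime, and suppose $p\equiv-1\bmod4l$. For some finite field $k$,
and in a suitable basis of $\overline V_l$, the image of $\Pi^g$ is $\SL_n(k)$
and the projective image of $\pi_1(U_K)$ is $\PSL_n(k)$.
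\end{proposition}

\begin{proof}
Over $\C$, the group $\mu_p$ acts on the family by
$(X_0,t)\mapsto(\xi^{-1}X_0,\xi t)$, commuting with $D$. So away from $0$ the
sheaf $\cF_{l,[v]}$ descends along $t\mapsto t^p$ to
$\mathbb P^1-\{0,1,\infty\}$. Let $g_0g_1g_\infty=1$ be its local monodromies.
The first is the action of a generator of $\mu_p$ on the Fermat fibre. It has
eigenvalues $\zeta^h$, $h\in H$, with $\zeta$ of order $p$; in particular
$\det g_0=1$. By (G1), $\det g_1=1$. By (G$\infty$), $g_\infty^p$ is a single
unipotent block, so $g_\infty$ has just one eigenvalue $\eta$. Then
$\eta^p=\eta^n=1$, and $g_\infty$ is unipotent.

Now reduce a stable lattice, and let $G=\langle g_0,g_1,g_\infty\rangle$. The
image of $\Pi^g$ is a normal subgroup containing $g_1$. The quotient is
generated by $g_0$, of order $p$, and also by $g_\infty$, of $l$-power order. So
$\Pi^g$ has image $G$, and $G$ is generated by conjugates of $g_1$.

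If $G$ preserved a proper nonzero subspace, then $g_1$ would be trivial on it or
on the quotient, because $g_1-1$ has rank at most one. There we would have
$g_0=g_\infty^{-1}$, which their eigenvalues forbid. So $G$ is irreducible and
generated by transvections. If $G$ were $\SU_n(k)$, the eigenvalues of $g_0$
would be stable under $x\mapsto x^{-\#k}$, giving $-\#k\in H$. But modulo $p$,
the elements of $H$ are squares, $l$ is a square by quadratic reciprocity, and
$-1$ is not a square. Hence $G=\SL_n(k)$ in a suitable basis.

The group $\pi_1(U_K)$ normalizes $G$, and hence its $k$-span $M_n(k)$. So its
projective image lies in $\PGL_n(k)$. It is generated by $\Pi^g$ and a
decomposition group at the rational point $\infty$, and the latter normalizes
the image $\langle g_\infty^p\rangle=\langle g_\infty\rangle$ of inertia. It
remains to see that if $\gamma\in\GL_n(k)$ and
$\gamma g_\infty\gamma^{-1}=g_\infty^e$, then $\det\gamma$ is an $n$th power in
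$k$.

Put $\nu=g_\infty-1$. Since $g_0$ fixes no nonzero vector, $\ker\nu$ meets the
hyperplane $\ker(g_1-1)$ trivially. So the spaces $\ker\nu^i$ form a full flag,
which $\gamma$ preserves. As $\gamma\nu\gamma^{-1}\equiv e\nu\bmod\nu^2$, the
eigenvalues of $\gamma$ on the successive quotients form a geometric progression
in $k^\times$. Its length $n$ is odd, so its product is the $n$th power of its
middle term.
\end{proof}

To find a fibre we use two more standard results. In both, $\Sigma$ is a finite
set of places of $\Q$, and the field produced can be taken linearly disjoint
from any given number field.
\begin{itemize}
\item[(S)] \cite[Lemma 4.1.2]{CHT} Given finite Galois extensions $R_q/\Q_q$ for
$q\in\Sigma$, there is a finite soluble Galois extension $R/\Q$ with these
completions.
\item[(MB)] (\cite{MB89}; see \cite[Proposition 2.1]{HSBT}.) Let $Z/\Q$ be a
smooth geometrically connected variety, with a nonempty open subset of $Z(\Q_q)$
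given for each $q\in\Sigma$. There are a finite Galois extension $E/\Q$, split
completely at $\Sigma$, and a point of $Z(E)$ which lies in the given open set
under every embedding $E\to\Q_q$, $q\in\Sigma$.
\end{itemize}

\begin{proposition}\label{point}
Let $F$ be a CM field, contained in a Galois number field $\Omega$. Let $l>n$ be
prime, and let $S\ni l$ be a finite set of primes. Let
$\bar r:G_F\to\GL_n(\F_l)$ be absolutely irreducible and conjugate self-dual,
with $(\det\bar r)^2=\bar\eps^{\,n(1-n)}$. Suppose that $p$ is unramified in
$\Omega$ and that $p\equiv-1\bmod4l$.

Then there are a prime $l'\notin S$, totally real Galois number fields $R$ and
$E$ with $R$ soluble, and a point $t\in U(M^+)$, where $M=FKRE$, such that:
\begin{enumerate}
\item $M\cap\Omega=F$, $M\cap L=K$, and $S$ splits completely in $E$;
\item $l'$ splits completely in $ML$, and $\phi$ is unramified above $l'$;
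\item $|t|_w>1$ for $w|l$, and $|t|_w<1$ for $w|l'$;
\item $\overline V_{l',t}\cong\overline V_{l',0}$ as representations of $G_M$;
\item $\bar r|_{G_M}\cong\overline V_{l,t}\otimes\bar\chi$ for a character
$\bar\chi$ with $\bar\chi\bar\chi^c=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The data at $l$.} Take $k$ and a basis as in Proposition \ref{monodromy}.
Put $\Gamma=\PSL_n(k)$ and $\widetilde\Gamma=\Gamma\rtimes\{1,\theta\}$, where
$\theta$ acts by inverse transpose. Since
$\det\bar r(g)=(\pm\bar\eps(g)^{(1-n)/2})^n$, the projective image of $\bar r$
lies in $\Gamma$.

For $\rho=\bar r$ and for $\rho=\overline V_l$, the conjugate self-duality is
given by a matrix over $k$. In the second case this is because the matrix is
determined up to scalars by the restriction of $\rho$ to $\Pi^g$. By Lemma
\ref{matrices}(1), after conjugating each by an element of $\GL_n(k)$ we have
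\begin{equation}\label{normal}
\rho(cgc)=\bar\eps(g)^{1-n}\,{}^t\rho(g)^{-1}.
\end{equation}
So both projective representations extend, by $c\mapsto\theta$, to the groups
$G_{F^+}$ and $\pi_1(U_{K^+})$ respectively. Put $B=(FK)^+$ and
$\Pi=\pi_1(U_B)$. By restriction we obtain $Q:G_B\to\widetilde\Gamma$ from
$\bar r$, and $P:\Pi\to\widetilde\Gamma$ from $\overline V_l$. Under either map,
an element lands in $\Gamma$ exactly when it fixes $FK$.

\emph{The data at $l'$.} Choose a prime $l'>\#\Gamma$ outside $S$, above which
$\phi$ is unramified, and which splits completely in $\Omega L$ and in the
number fields cut out by $Q$ and $Ps_0$. Let $P'$ be the action of $\Pi$ on the
whole of $H^{p-2}(Y_{0,\Qbar},\F_{l'})$. Put $Q'=P's_0$ and $\Gamma'=P'(\Pi^g)$.
By (G1), $\Gamma'$ is generated by elements of order dividing $l'$. So $\Gamma$
and $\Gamma'$ have no nontrivial common quotient, and
$\Pi^g\to\Gamma\times\Gamma'$ is surjective by Goursat's lemma.

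\emph{The curve.} Let $g\in\Pi$, with image $\sigma\in G_B$, act on the set
$\Gamma\times\Gamma'$ by
$$(x,x')\mapsto\big(P(g)\,x\,Q(\sigma)^{-1},\ P'(g)\,x'\,Q'(\sigma)^{-1}\big).$$
This defines a finite \'etale cover $T\to U_B$. It is geometrically connected
because $\Pi^g$ acts transitively. In the fibre over $t=0$, the point $(x,1)$ is
fixed by $\sigma$ exactly when $Ps_0(\sigma)=xQ(\sigma)x^{-1}$. For each complex
conjugation $\sigma$, such an $x$ exists by Lemma \ref{matrices}(2). For a
decomposition group above $l'$, any $x$ will do. So $T$ has a point with $t=0$
over each completion of $B$ above $\infty$ or $l'$.

\emph{The point.} For $q\in S$ choose a finite Galois extension $R_q/\Q_q$ so
large that each embedding $B\to\Qbar_q$ lands in $R_q$ and gives $T$ an
$R_q$-point with $|t|>1$. By (S) there is a soluble $R$ with these completions,
split at $\infty$ and $l'$, and linearly disjoint from $\Omega L$. Apply (MB) to
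$Z=\Res_{BR/\Q}T_{BR}$ and $\Sigma=S\cup\{l',\infty\}$, with the open conditions
in (3). These sets are nonempty, since $Z(\Q_q)=\prod_{w|q}T((BR)_w)$. We get a
field $E$ linearly disjoint from $\Omega LR$, and a point of
$Z(E)=T(BRE)=T(M^+)$. Let $t$ be its image in $U$. The group
$\Gal(\Omega LRE/\Q)$ is the product of the four Galois groups, so (1)--(3)
hold.

The point $t$ gives a section $s_t:G_{M^+}\to\Pi$, defined up to conjugation by
$\Pi^g$, whose image fixes an element of $\Gamma\times\Gamma'$. By transitivity
we may take this element to be $(1,1)$. Then
$$P's_t=P's_0,\qquad Ps_t=Q.$$
Since $l'\nmid pn$, the idempotent defining $W_{l'}$ acts on cohomology modulo
$l'$, and the first equality gives (4). The second says that
$\bar r=\bar\chi\cdot(\overline V_l\circ s_t)$ on $G_M$, for a character
$\bar\chi$. It also says that $Ps_t(c)=\theta=P(c)$, so $s_t(c)c$ acts on
$\overline V_l$ by a scalar. Hence $\overline V_l\circ s_t$ satisfies
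\eqref{normal}. So does $\bar r$, and therefore $\bar\chi\bar\chi^c=1$.
\end{proof}

\section{Review of automorphy theorems, and the Fermat fibre}\label{review}

Let $M$ be a CM field. In this section $\pi$ denotes a regular algebraic,
conjugate self-dual, cuspidal automorphic representation of $\GL_n(\A_M)$ of
weight $0$, and $r_\ell(\pi)$ is its Galois representation. \emph{Automorphic}
means isomorphic to some $r_\ell(\pi)$. We use the following facts.
\begin{itemize}
\item[(R1)] \cite{Car12} At $w\nmid\ell$, the Frobenius-semisimple
Weil--Deligne representation of $r_\ell(\pi)$ corresponds to
$\pi_w\otimes|\det|^{(1-n)/2}$ under local Langlands.
\item[(R2)] \cite[Lemma 1.4]{BLGHT} Let $M'/M$ be a soluble Galois extension of
CM fields. If $\rho$ is a conjugate self-dual representation of $G_M$, and
$\rho|_{G_{M'}}$ is irreducible and automorphic, then $\rho$ is automorphic.
\item[(R3)] \cite[Chapter 3, \S6]{AC89} A Hecke character of a cyclic extension
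of $M$ of degree $n$ has an automorphic induction to $\GL_n(\A_M)$. This is
cuspidal if the $n$ conjugates of the character are distinct.
\item[(R4)] (\cite[\S5]{Ger19}; see \cite[\S2.1]{BLGGT}.) The representation
$\pi$ is $\iota$-ordinary at $\ell$ if either (a) it is unramified above $\ell$
and $r_\ell(\pi)$ is ordinary, or (b) $\pi_w$ is a twist of Steinberg for all
$w|\ell$. (Twisting by a character of finite order preserves
$\iota$-ordinarity, and reduces (b) to the case of unramified twists.)
\item[(R5)] \cite[Lemma 2.4 and appendix]{Tho12} Big subgroups of
$\GL_n(\overline\F_\ell)$ are adequate, and adequate subgroups are irreducible.
If $\ell\geq2n+2$, every finite irreducible subgroup is adequate.
\end{itemize}

\begin{theorem}[Geraghty, Thorne; a case of Theorem 9.1 of \cite{Tho12}]
\label{lifting}
Let $\ell>n$ be a prime with $[M(\zeta_\ell):M]=\ell-1$. Let
$\rho:G_M\to\GL_n(\Qbar_\ell)$ be conjugate self-dual, unramified almost
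everywhere, and crystalline and ordinary above $\ell$. Suppose that:
\begin{enumerate}
\item $\bar\rho(G_{M(\zeta_\ell)})$ is adequate;
\item $\zeta_\ell\notin\overline M^{\ker\ad\bar\rho}$;
\item $\bar\rho\cong\bar r_\ell(\pi)$ for some $\pi$ which is $\iota$-ordinary
at $\ell$.
\end{enumerate}
Then $\rho$ is automorphic.
\end{theorem}

We apply this first to fibres congruent to the Fermat fibre.

\begin{proposition}\label{fermat}
Let $M$ be a CM field with $M\cap L=K$. Let $l'$ be a prime which splits
completely in $ML$, and above which $\phi$ is unramified. Suppose that
$t\in U(M^+)$ satisfies $|t|_w<1$ for all $w|l'$, and that
$\overline V_{l',t}\cong\overline V_{l',0}$ on $G_M$. Then $V_{l',t}$ is
automorphic.
\end{proposition}

\begin{proof}
Put $\rho_0=V_{l',0}|_{G_M}=\Ind_{G_{ML}}^{G_M}\psi$, and let
$\psi_1,\dots,\psi_n$ be the conjugates of $\psi$. At a prime $w|l'$ of $ML$,
they are crystalline characters of $G_{\Q_{l'}}$. By Proposition \ref{family},
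their restrictions to $I_w$ are $1,\eps^{-1},\dots,\eps^{1-n}$ in some order.
Thus $\rho_0$ is ordinary. By Lemma \ref{ordinary} so is $V_{l',t}$, which is
crystalline with the same Hodge--Tate numbers and the same reduction. Note that
$l'>p\geq2n+1$, and that $M(\zeta_{l'})/M$ is totally ramified of degree $l'-1$
above $l'$. We check the numbered conditions of Theorem \ref{lifting}.

(1) Suppose that $\bar\psi_i/\bar\psi_j$ is trivial on $G_{ML(\zeta_{l'})}$.
Then it is a power of $\bar\eps$. It equals $\bar\eps^{\,e}$ on $I_w$, where
$|e|<n$, and $e=0$ only if $i=j$. By Proposition \ref{family}(1) it equals
$\bar\eps^{\,-e}$ on $I_{w^c}$. So $l'-1$ divides $2e$, and $i=j$. As $ML$ and
$M(\zeta_{l'})$ are linearly disjoint over $M$, Mackey's criterion shows that
$\bar\rho_0|_{G_{M(\zeta_{l'})}}$ is irreducible. Its image is adequate by (R5).

(2) Let $J$ be the projective image of $\bar\rho_0$. The image of $G_{ML}$ is a
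normal subgroup of index dividing $n$, consisting of diagonal matrices. For $x$
in this subgroup, the product of the $n$ conjugates of $x$ under $\Gal(ML/M)$ is
scalar, so $x^n$ vanishes in $J^{\mathrm{ab}}$. Thus $J^{\mathrm{ab}}$ has odd
order, whereas $[M(\zeta_{l'}):M]$ is even.

(3) Being crystalline, $\psi$ comes from an algebraic Hecke character unramified
above $l'$. Its conjugates are distinct, so by (R3) its automorphic induction is
cuspidal. Twisting this by $|\det|^{(n-1)/2}$ gives a representation $\pi_0$
which matches $\rho_0$ and is unramified above $l'$. By Proposition
\ref{family}(2),(3) and strong multiplicity one, $\pi_0$ is regular algebraic of
weight $0$ and conjugate self-dual. It is $\iota$-ordinary by (R4)(a).
\end{proof}

\section{Argument for the main theorem}\label{argument}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step A: choosing the fibre.} Let $\Omega$ be a Galois number field
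containing $\overline F^{\ker\bar r}(\zeta_l)$. Let $S$ consist of $l$ and the
primes below $\cL$. Since $n$ is prime to $4l$, Dirichlet's theorem gives a
prime $p$, unramified in $\Omega$, with
$$p\equiv1\bmod n,\qquad p\equiv-1\bmod4l.$$
By hypotheses (2), (4) and (5), Proposition \ref{point} applies to $\bar r$. Let
$l'$, $R$, $E$, $M$, $t$ and $\bar\chi$ be as it provides.

\smallskip
\emph{Step B: lifting at $l'$.} By Proposition \ref{fermat},
$V_{l',t}\cong r_{l'}(\pi)$ for some $\pi$. At each $w|l$ we have $|t|_w>1$. So
$\pi_w$ is a twist of Steinberg, by Proposition \ref{family}(5) and (R1).

\smallskip
\emph{Step C: lifting at $l$.} By Proposition \ref{family}(4) and Chebotarev's
theorem, $r_l(\pi)\cong V_{l,t}^{\mathrm{ss}}$. Let $\chi$ be the Teichm\"uller
lift of $\bar\chi$, viewed as a Hecke character. It has finite order and
$\chi\chi^c=1$, so $\pi\otimes\chi$ is again conjugate self-dual of weight $0$.
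It is $\iota$-ordinary at $l$ by (R4)(b), and
$$\bar r_l(\pi\otimes\chi)\cong\bar r|_{G_M}.$$
By hypothesis (3) and Lemma \ref{ordinary}, $r$ is ordinary, and hence so is
$r|_{G_M}$. Since $M\cap\Omega=F$, hypotheses (5) and (6) persist over $M$, and
$[M(\zeta_l):M]=[F(\zeta_l):F]=l-1$. Theorem \ref{lifting} shows that
$r|_{G_M}$ is automorphic.

\smallskip
\emph{Step D: descent.} Put $F'=FE$. As $E/\Q$ is Galois, totally real and split
at $S$, the field $F'$ is CM, Galois over $F_0$, and split over $F$ at $\cL$ and
above $l$. Also $F'\cap\Omega=F$, which gives the linear disjointness. The
extension $M=F'KR$ of $F'$ is Galois and soluble. By (R2),
$r|_{G_{F'}}\cong r_l(\pi')$ for some $\pi'$ of weight $0$.

Finally, let $\fq$ be as in the last part of the theorem, and let $w|\fq$ be a
prime of $F'$. By (R1), the supercuspidal support of $\pi'_w$ is
$\{\eta,\eta|\cdot|,\dots,\eta|\cdot|^{n-1}\}$ with $\eta$ unramified. Since
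$\pi'$ is cuspidal, $\pi'_w$ is generic. The only generic representation with
this support is an unramified twist of Steinberg \cite[Theorem 9.7]{Zel80}.
\end{proof}

\appendix
\section{Some simple algebra}

\begin{lemma}\label{matrices}
Let $n$ be odd, and let $k$ be a finite field of odd characteristic.
\begin{enumerate}
\item Let $\Delta\rtimes\{1,c\}$ be a group, $\mu$ a character of it, and
$\rho:\Delta\to\GL_n(\bar k)$ an irreducible representation. Suppose that
$\rho(cgc)=\mu(g)A\,{}^t\rho(g)^{-1}A^{-1}$ with $A\in\GL_n(k)$. After
conjugating $\rho$ by an element of $\GL_n(k)$, we may take $A=1$.
\item In $\PSL_n(k)\rtimes\{1,\theta\}$, every involution outside $\PSL_n(k)$ is
conjugate to $\theta$ under $\PSL_n(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that an invertible symmetric matrix over $k$ with square determinant has
the form $x\,{}^tx$ with $x\in\GL_n(k)$.

(1) Applying the relation twice shows that $A\,{}^tA^{-1}$ commutes with $\rho$,
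so is scalar. Hence ${}^tA=\pm A$, and the sign is $+$ because $n$ is odd. For
the same reason, we can rescale $A$ to have square determinant. Write
$A=x\,{}^tx$, and replace $\rho$ by $x^{-1}\rho x$.

(2) Write the involution as $A\theta$ with $A\in\SL_n(k)$. Again $A\,{}^tA^{-1}$
is scalar, so $A$ is symmetric, and $A=x\,{}^tx$ with $\det x=\pm1$. Changing
the sign of $x$ if necessary, we have $x\in\SL_n(k)$ and
$A\theta=x\theta x^{-1}$.
\end{proof}

The second lemma is a well-known consequence of \cite{FL82}.

\begin{lemma}\label{ordinary}
Let $F_w/\Q_\ell$ be finite and unramified, and let $1\leq n<\ell$. Let
$\rho:G_{F_w}\to\GL_n(\Qbar_\ell)$ be crystalline, with Hodge--Tate numbers
$\{0,\dots,n-1\}$ at every embedding. If
$\bar\rho|_{I_w}\cong\bigoplus_{i=0}^{n-1}\bar\eps^{\,-i}$, then $\rho$ is
ordinary.
\end{lemma}

\begin{proof}
The characters $\bar\eps^{\,-i}|_{I_w}$ are distinct and extend to $G_{F_w}$. So
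the constituents of $\bar\rho$ are unramified twists of the $\bar\eps^{\,-i}$.
The Hodge--Tate numbers lie in $[0,\ell-2]$, where the Fontaine--Laffaille
functor is exact and fully faithful, with image closed under subquotients. A
stable lattice in $\rho$ therefore gives a strongly divisible lattice in
$D_{\mathrm{cris}}(\rho)$ whose reduction is a successive extension of rank one
modules, one of each weight $i$. The Frobenius $\varphi$ is bijective on the
piece with $i=0$, and zero on the others. Hence the slope zero part $D_0$ of
$D_{\mathrm{cris}}(\rho)$ has rank one.

Weak admissibility gives $0\leq t_H(D_0)\leq t_N(D_0)=0$. So $D_0$ is an
admissible subobject with Hodge--Tate numbers $0$, and corresponds to an
unramified line in $\rho$. The quotient by this line, twisted by $\eps$,
satisfies the hypotheses with $n-1$ in place of $n$. We conclude by induction.
\end{proof}

\end{document}
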